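# A finite Hilbert calculus for computability logic and for Blass's game semantics

Claude

*Autonomous unpublished manuscript*

## Abstract

Computability logic reads formulas as games between a machine and its environment. Its first-order fragment with parallel connectives, choice connectives, choice quantifiers and blind quantifiers was axiomatized by Japaridze as system **CL4**. The main rule of that system inspects the whole formula, has unboundedly many premises and consults classical logic. Calculi of the ordinary kind have been thought incapable of capturing even the $(\neg,\wedge,\vee)$-fragment. The present paper proves soundness and completeness, in the whole language of **CL4**, for a Hilbert calculus **HG**. It has finitely many axiom schemes and three rules: modus ponens, generalization, and a rule discharging the definition of a fresh letter. Formulas without elementary atoms have proofs without elementary atoms, which answers a question left open with **CL4**. The same calculus is shown to be complete for Blass's 1992 game semantics of linear logic without exponentials. The two semantics therefore validate the same such formulas, and validity in Blass's sense is decidable, quantifiers included.

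## Contents

1. Introduction
2. Logic HG
3. Preliminaries
4. Soundness of HG
5. Completeness of HG
6. Soundness and completeness for Blass's semantics
7. Appendix A: Proof of Fact 2.2

# 1 Introduction

This article starts where Japaridze's [12] ends, and uses its terminology. The main result needed from it is restated in Section 2.

System **CL4** of [12] tells us which formulas are valid, but it does not say from what principles they follow. Its Rule **A** lists every move available to the environment and calls on classical logic for the case in which none is made. A proof is thus essentially a strategy written out in full. Moreover, even a principle about arbitrary games is proved by way of a second sort of atoms, the elementary ones. The introduction of [12] leaves open whether the fragment with general atoms only has a reasonable deductive system of its own.

A similar question is older. Blass [3] interpreted linear logic by games and found affine logic sound but incomplete. He characterized the valid formulas of the purely additive and of the purely multiplicative fragment. The logic of the two groups of connectives together was left undetermined. In [10] Japaridze points out that no characterization of it is known, and that it is unknown whether it agrees with computability logic. Abramsky and Jagadeesan [1] obtained completeness for a multiplicative calculus by changing the semantics. Mezhirov and Vereshchagin [16] showed that uniform and nonuniform validity coincide for Blass's semantics.

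The search for ordinary calculi was eventually given up in favor of *cirquent calculus*, which replaces formulas by structures with shared parts. That approach has reached the $(\neg,\wedge,\vee)$-fragment [11], choice quantifiers over elementary atoms [14], and the propositional fragment of **CL4** [15]. None of these systems has blind quantifiers, or quantifiers together with general atoms. The paper [15] records the conjecture that no traditional calculus can axiomatize even the $(\neg,\wedge,\vee)$-fragment, and regards it as settled by Das and Straßburger [7]. Their theorem says that, unless $\mathrm{NP}=\mathrm{coNP}$, no polynomial-time decidable set of sound linear rewriting rules generates all valid linear inferences. See also [6].

We show that a Hilbert calculus exists nonetheless, for all of **CL4** and with no new syntax. Its one unusual rule rests on a simple observation. If a machine copies moves between two boards of a game $F$, the two plays are essentially one play. The outcome of that play is a truth value, and a truth value can be duplicated even though $F$ cannot. It is therefore harmless to assume, once, for a fresh atom $A$, that
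$$(F\to A\wedge A)\wedge(A\vee A\to F).$$
The rule discharging this assumption is not a rewriting rule, so there is no conflict with [7]. But the conjecture fails as soon as a freshness condition on a letter counts as traditional. Such conditions are familiar from Tseitin's extension rule [19], Gabbay's irreflexivity rule [8] and the density rule of Takeuti and Titani [18].

Most of the article is a soundness and completeness proof for this calculus, **HG**. The central step shows that waiting for any number of choices by the environment, in any context, reduces to waiting for one or two choices in a fixed context. Our second theorem identifies the exponential-free logic of Blass's games with a fragment of **HG**. We do not treat recurrence operators, and we make no claim that modus ponens can be eliminated.

Several ideas are borrowed. We rely on the completeness of **CL4**, and our new rule is a relative of its Rule **C**. Extension rules in a related setting are studied in [17]. The reduction of contraction to atoms by medial laws is due to Brünnler and Tiu [5], and for quantifiers to Brünnler [4]. The transfinite construction of winning sets in Section 6 follows Blass [3].

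# 2 Logic HG

**Formulas** are built from $\top$, $\bot$ and literals by the binary connectives $\wedge,\vee,\sqcap,\sqcup$, the blind quantifiers $\forall x,\exists x$ and the choice quantifiers $\sqcap x,\sqcup x$. Letters are **general** or **elementary**; we do not count $\top$ and $\bot$ as letters. Terms are variables and constants. The expression $\neg X$ denotes the De Morgan dual of $X$, and $X\to Y$ denotes $\neg X\vee Y$. Formulas differing only in the names of bound variables are identified. Every formula of [12] can be put into this form without affecting validity.

A **$\sqcap$-formula** is either $G_1\sqcap G_2$, with **components** $G_1$ and $G_2$, or $\sqcap xG(x)$, with the component $G(y)$ for a new variable $y$. A **$\sqcup$-formula** is the negation of a $\sqcap$-formula. An occurrence is a **surface** one iff no choice operator stands above it.

The **elementarization** $\|E\|$ results from $E$ by replacing the surface $\sqcap$-subformulas by $\top$, and the surface $\sqcup$-subformulas and surface general literals by $\bot$. We call $E$ **stable** iff $\|E\|$ is classically valid. In this notation the rules of **CL4** are as follows.

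**A** Infer a stable $E$ from all the results of replacing one of its surface $\sqcap$-subformulas by a component.

**B** Infer $E$ from the result of replacing a surface subformula $G_1\sqcup G_2$ by some $G_i$, or a surface subformula $\sqcup xG(x)$ by $G(t)$, where $t$ does not become bound.

**C** Infer $E$ from the result of replacing one positive and one negative surface occurrence of a general letter by a new elementary letter.

**Theorem 2.1** ([12], Theorems 2.5 and 2.7, Fact 6.1) *A formula is valid iff it is provable in **CL4**. In that case a single machine wins it under all admissible interpretations. For formulas without blind quantifiers, provability is decidable in polynomial space.*

Call an interpretation **plain** iff it sends each letter to a unistructural game depending only on the variables of its canonical tuple. A plain interpretation is admissible for every formula. A **solution** of $F$ is a machine that wins $F^*$ for all plain $^*$. The following is verified in Section 7.

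**Fact 2.2** *A formula is valid iff it has a solution.*

Here are the schemes of **HG**. The first group is a standard axiomatization of propositional affine logic (cf. [2]).

**A1** $\top$

**A2** $X\to(Y\to X)$

**A3** $(X\to Y)\to((Y\to Z)\to(X\to Z))$

**A4** $(X\to(Y\to Z))\to(Y\to(X\to Z))$

**A5** $X\vee Y\to Y\vee X$

**A6** $X\sqcap Y\to X$ and $X\sqcap Y\to Y$

**A7** $X\to(Y\to X\sqcap Y)$

**A8** $(Z\to X)\sqcap(Z\to Y)\to(Z\to X\sqcap Y)$

In the second group, $\mathcal Q$ is $\forall$ or $\sqcap$.

**Q1** $\mathcal QxX(x)\to X(t)$, where $t$ is free for $x$

**Q2** $\mathcal Qx(X\to Y)\to(\mathcal QxX\to\mathcal QxY)$

**Q3** $X\to\mathcal QxX$, where $x$ is not free in $X$

**Q4** $\sqcap x\forall yX\to\forall y\sqcap xX$, where $x\neq y$

Next come the two *medial* laws, the first of which is known as Blass's principle, and contraction for elementary literals.

**M1** $(X\wedge Y)\vee(X'\wedge Y')\to(X\vee X')\wedge(Y\vee Y')$

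**M2** $\exists xX\vee\exists xY\to\exists x(X\vee Y)$

**E** $L\vee L\to L$, where $L$ is an elementary literal

Last come the *waiting* laws, in which $X$ is $\sqcap_iG_i$ and $Y$ is $\sqcap_jH_j$.

**W1** $\exists xC'\wedge\sqcap_i\exists x(C\wedge G_i)\ \to\ \exists x\big((C\vee C')\wedge X\big)$

**W2** $(C'\vee D')\wedge\Big(\sqcap_i\big((C\wedge G_i)\vee(D\wedge Y)\big)\ \sqcap\ \sqcap_j\big((C\wedge X)\vee(D\wedge H_j)\big)\Big)\ \to\ \big((C\vee C')\wedge X\big)\vee\big((D\vee D')\wedge Y\big)$

Within one scheme, $\sqcap_iZ_i$ is read either always as $Z_1\sqcap Z_2$ or always as $\sqcap yZ(y)$. In the latter case $y$ differs from $x$ and may be free only in $G$. The same goes for $\sqcap_j$. So **W1** stands for two schemes and **W2** for four.

An **axiom** is any formula $\forall\vec z\,Z$, where $Z$ is an instance of a scheme and the list $\vec z$ may be empty. There is one restriction: in **Q1** for $\sqcap$, the term $t$ must not be among $\vec z$. The rules are:

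**MP** $X,\ X\to Y\ \mapsto\ Y$.

**Gen** $X\ \mapsto\ \sqcap xX$.

**D** $\forall\vec x\big((F\to A\wedge A)\wedge(A\vee A\to F)\big)\to E\ \mapsto\ E$. Here $A$ is a general atom, its letter occurs neither in $F$ nor in $E$, and its arguments include all of $\vec x$.

Three examples explain the restrictions. The formula $\sqcap xP(x)\to P(y)$ is valid, because the machine can read the value of $y$, but it becomes invalid once $\forall y$ is prefixed. If $A$ were not required to be fresh, then $F=A$ would yield the invalid $A\to A\wedge A$. Finally, it matters that **D** supplies its hypothesis only once, since two copies of it already imply $F\to F\wedge F$.

**Theorem 2.3** $\mathbf{HG}\vdash F$ *iff $F$ is valid. Furthermore:*

**Constructive soundness:** *A solution of $F$ can be obtained effectively from a proof of $F$.*

**Separation:** *A valid $F$ has a proof that uses elementary letters, blind quantifiers, choice quantifiers, or choice operators at all, only if $F$ itself does.*

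In particular, **HG** without **E** axiomatizes the fragment of **CL4** with general atoms only, within the language of that fragment.

We turn to the semantics of [3]. A **Blass formula** has no elementary letters and no blind quantifiers. It is thus a formula of first-order linear logic without exponentials, with $\wedge,\vee$ as the multiplicatives and the choice operators as the additives and quantifiers.

A **Blass interpretation** gives a nonempty domain, values for the terms, and a game $P(\vec a)$ for each letter $P$ and tuple $\vec a$ of elements. In such a game the players $\top$ and $\bot$ alternately pick moves from a nonempty set, forever. The game specifies who begins and which plays $\top$ wins. Compound formulas are played as follows.

- Negation exchanges the roles of the players. This defines $\bot$, $\vee$ and $\sqcup$ from their duals.
- In the game $\top$, player $\bot$ is on move and has no move.
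- In a $\sqcap$-formula, $\bot$ selects a conjunct or an element of the domain, and play continues in the selected game.
- In $X\wedge Y$, plays of $X$ and $Y$ are interleaved. Player $\top$ is on move iff it is on move in at least one conjunct. A player may move only in a conjunct in which it is on move. An infinite play is won by $\top$ iff $\top$ wins each conjunct whose subplay is infinite.

A player who is on move in the whole game and cannot move loses. (Blass also pads games with dummy moves to make turns alternate. A game and its padded form reduce to each other by copying, so we omit this.) A formula is **Blass-valid** iff, under every Blass interpretation, $\top$ has a winning strategy, computable or not. As in [3], we assume the axiom of choice.

**Theorem 2.4** *For a Blass formula $F$, the following are equivalent:*

1. *$F$ is Blass-valid;*
2. *$F$ is valid in computability logic;*
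3. *$F$ has an **HG**-proof consisting of Blass formulas.*

*In particular, Blass-validity is decidable in polynomial space.*

Theorem 2.3 is the combination of Lemmas 4.1 and 5.3. Theorem 2.4 follows from Theorems 2.1 and 2.3 together with Lemmas 6.2 and 6.3.

# 3 Preliminaries

## 3.1 Reasoning under blind quantifiers

We write $\vdash X$ for $\mathbf{HG}\vdash X$, and $\vdash_{\vec z}X$ for $\vdash\forall\vec zX$. A formula $X$ is **absolute** iff $\vdash_{\vec z}X$ for every $\vec z$.

**Lemma 3.1**

1. *If $\vdash_{\vec z}X$ and $\vdash_{\vec z}X\to Y$, then $\vdash_{\vec z}Y$.*
2. *Let $X$ be a $\sqcap$-formula. Then $\vdash_{\vec z}X\to G$ for each component $G$ of $X$. If $\vdash_{\vec z}Z\to G$ for each component $G$, then $\vdash_{\vec z}Z\to X$. Here the new variable of a component is taken outside $\vec z$, $X$ and $Z$.*
3. *Every instance of a theorem of first-order affine logic, with $\forall,\exists$ as its quantifiers, is absolute.*

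**Proof.** Clause 1 follows from **Q2** by induction on the length of $\vec z$.

For the connective, clause 2 follows from **A6**–**A8** and clause 1. For the quantifier, its first part is **Q1**. For its second part, **Gen** gives $\sqcap y\forall\vec z(Z\to G(y))$. We move $\sqcap y$ past $\forall\vec z$ by **Q4**, and finish by **Q2** and **Q3**.

For clause 3, the absolute formulas include all instances of **A1**–**A8**, and of **Q1**–**Q3** for $\forall$. They are closed under modus ponens and under $X\mapsto\forall xX$. These are the usual axioms and rules of first-order affine logic. □

A **context** is a formula with finitely many holes, each occurring once, in a surface position. The **prefix** of a hole is the list of variables bound above it. Filling a hole may capture these variables. We choose names so that they are distinct and differ from the free variables of the resulting formula.

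If $K$ has one hole, with prefix $\vec z$, then
$$\forall\vec z(X\to Y)\to\big(K[X]\to K[Y]\big)\tag{1}$$
is a theorem of affine logic, by induction on $K$. So it is absolute. In particular, $\vdash_{\vec z}X\to Y$ and $\vdash K[X]$ give $\vdash K[Y]$. We call this step **replacement**.

## 3.2 Superposition

**Lemma 3.2** *Let $S$ be built from holes alone by $\wedge,\vee,\forall,\exists$. Then the following formula is absolute:*
$$S[X_1,\ldots,X_n]\vee S[Y_1,\ldots,Y_n]\ \to\ S[X_1\vee Y_1,\ldots,X_n\vee Y_n].$$

**Proof.** Use induction on $S$. The case of $\wedge$ is **M1** and the case of $\exists$ is **M2**. The case of $\vee$ is a regrouping of disjuncts. The case of $\forall$ is the affine law $\forall xX\vee\forall xY\to\forall x(X\vee Y)$. □

## 3.3 Merging letters

A **renaming** is an arity-preserving map, not necessarily injective, from general letters to general letters.

**Lemma 3.3** *Renamings preserve provability.*

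**Proof.** Use induction on proofs, for all renamings at once. Only Rule **D** needs attention. Its discharged letter occurs in neither $F$ nor $E$. So we may alter the renaming to send that letter outside the images of $F$ and $E$, apply the induction hypothesis to the premise, and use **D** again. □

**Lemma 3.4** *Let $K$ be a context with two holes, and let $P,Q$ be general letters occurring neither in $K$ nor in $F(\vec x)$. Assume that $K$ binds no free variable of $\forall\vec xF$, and that*
$$\vdash K\big[P(\vec t)\vee Q(\vec t),\ \neg P(\vec s)\vee\neg Q(\vec s)\big].$$
*Then $\vdash K[F(\vec t),\neg F(\vec s)]$. Also $\vdash K[P(\vec t),\neg P(\vec s)]$.*

**Proof.** By Lemma 3.3 we may assume that $Q=P$. Put
$$\Delta_1=P(\vec x)\vee P(\vec x)\to F(\vec x),\qquad\Delta_2=F(\vec x)\to P(\vec x)\wedge P(\vec x).$$
By the contrapositive of **M2**, the formula $\forall\vec x(\Delta_2\wedge\Delta_1)$ provably implies $\forall\vec x\Delta_1\wedge\forall\vec x\Delta_2$.

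Let $\vec z_1,\vec z_2$ be the prefixes of the holes. In affine logic, the two conjuncts respectively imply
$$\forall\vec z_1\big(P(\vec t)\vee P(\vec t)\to F(\vec t)\big)\quad\text{and}\quad\forall\vec z_2\big(\neg P(\vec s)\vee\neg P(\vec s)\to\neg F(\vec s)\big).$$
Using (1) once for each hole, we obtain
$$\vdash\forall\vec x(\Delta_2\wedge\Delta_1)\to K[F(\vec t),\neg F(\vec s)].$$
Rule **D** gives the first claim. For the second, take $F=R(\vec x)$ with $R$ new, and then rename $R$ to $P$. □

**Remark 3.5** Suppose that $\vec t=\vec s$ and both prefixes are empty. Then the above proof needs no blind quantifiers: apply **D** to the atom $P(\vec t)$ and the formula $F(\vec t)$, with the empty list of variables.

# 4 Soundness of HG

**Lemma 4.1** *From an **HG**-proof of a formula one can effectively construct a solution of it.*

**Idea.** A solution of the premise of **D** works however $A$ is interpreted. We may therefore interpret $A$ after the play is over, as the outcome of $F$. The hypothesis of the rule then asks no more than $F\to F$ does.

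**Proof.** *Axioms.* A solution of $Z$ whose moves do not depend on the values of $\vec z$ is a solution of $\forall\vec zZ$. So it suffices to solve each instance of a scheme without reading the valuation, except for the value of $t$ in **Q1** for $\sqcap$.

Written with $0$-ary letters, **A1**–**A8** and **M1** have solutions [12, 13]. Such a solution, run on a fixed dummy valuation, solves every instance. Indeed, on each valuation an instance is the scheme with constant games in place of its letters.

Scheme **E** requires no moves. Scheme **M2**, and **Q1**–**Q3** for $\forall$, are won by copying between the two occurrences of each schematic formula.

In **Q1**–**Q4** for $\sqcap$, the machine first obtains a constant. In **Q1** this is the value of $t$, and in the others it is the environment's choice in the consequent. The machine selects this constant wherever an antecedent has $\sqcap x$, and then copies. If the environment never chooses, the consequent is won.

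In **W2**, the machine copies between the two occurrences of $C'$, and of $D'$, from the start. Meanwhile it waits for a choice in the $X$ or $Y$ of the consequent. If none comes, both are won, and the consequent is won whenever $C'\vee D'$ is. Otherwise suppose, by symmetry, that the first choice it sees is $G_i$. It then selects $(C\wedge G_i)\vee(D\wedge Y)$ in the antecedent and copies $C$, $G_i$, $D$ and $Y$, beginning with any moves already made in them. The games are static, so the delay does no harm. Scheme **W1** is won in the same way.

*Rules **MP** and **Gen**.* Winning machines for static games can be composed along modus ponens, effectively and independently of the games [9, 13]. For **Gen**, wait for the environment's constant and run the given solution with that value of $x$.

*Rule **D**.* Let $\mathcal M$ solve the premise. Fix a plain interpretation and a valuation, and reinterpret the letter of $A$ as a predicate $p$. This does not affect $F$ or $E$. Since $A$ now has no moves, the legal runs of the premise do not depend on $p$. After a fixed change of move prefixes, they are exactly the legal runs of
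$$\forall\vec x(F\to F)\to E.\tag{2}$$
We claim that $\mathcal M$, with this change of prefixes, wins (2).

An illegal run generated by $\mathcal M$ is the environment's fault, so consider a legal one. For a tuple $\vec c$ of values of $\vec x$, let $a(\vec c)$ and $b(\vec c)$ be the outcomes of the first and the second copy of $F$. Suppose that the antecedent of (2) comes out true. This means that $a(\vec c)$ implies $b(\vec c)$ for all $\vec c$.

Different tuples $\vec c$ give $A$ different arguments. We can thus choose $p$ so that $A$ has the value $a(\vec c)$ at each $\vec c$. For this $p$ the antecedent of the premise comes out true. As $\mathcal M$ wins the premise for every $p$, it wins $E$ in this run. The claim follows.

So (2) has a solution. Its antecedent is solved by copying, and composition gives a solution of $E$. □

The argument varies the interpretation only at discharged letters. It therefore also covers applied theories, provided those letters do not occur in the nonlogical axioms: under a plain interpretation, winning machines for the axioms effectively yield one for every theorem.

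# 5 Completeness of HG

We simulate the rules of **CL4**. All the difficulty lies in Rule **A**. The first lemma deals with its appeal to classical logic, and the second with its premises.

**Lemma 5.1** *Let $K$ be a classically valid formula without choice operators. Assume that each general letter has at most one positive and at most one negative occurrence in $K$. Then $\vdash K$.*

**Idea.** Follow a classical proof, but superpose formulas where it contracts them. The postponed contractions pile up at the literals, where Lemma 3.4 removes them in pairs.

**Proof.** Take a cut-free proof of $K$ in the one-sided classical sequent calculus. We use the version with axioms $\{\top\}$ and $\{L,\neg L\}$ for literals $L$, a context-splitting rule for $\wedge$, and explicit weakening and contraction. To each occurrence of an axiom whose letter $P$ is general, assign its own new letter, called a *copy* of $P$.

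An *inflation* of a formula replaces each general literal by a disjunction of literals with the same sign and arguments, whose letters are copies of the original letter. The empty disjunction is $\bot$.

**Claim 1** *Each sequent $\Gamma$ of the proof has an inflation $\Gamma'$ whose disjunction is absolute. The copies occurring in $\Gamma'$ are those assigned to the axioms above $\Gamma$, and each occurs once positively and once negatively.*

We use induction on the proof. In an axiom with a general letter, put in the assigned copy. Leave other axioms unchanged. The rules for $\wedge,\vee,\forall,\exists$ are rules of affine logic and can be applied to the inflated premises. Note here that an inflation of $X(t)$ has the form $X'(t)$ for an inflation $X'(x)$ of $X(x)$. For weakening, inflate the added formula by empty disjunctions.

For contraction, we have two inflations of one formula. Apply Lemma 3.2 to them, with a hole at each literal and each occurrence of $\top$ or $\bot$. Contract the doubled elementary literals by **E**, and the doubled $\top$ and $\bot$ by affine logic. The result is a single inflation containing the copies of both. This proves Claim 1.

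So an inflation of $K$ is provable. Consider a general letter $P$ of $K$, with copies $P^1,\ldots,P^k$. If $k=0$, its literals have become $\bot$, and replacement restores them. Otherwise $P$ has exactly two occurrences in $K$. Up to the order and grouping of disjuncts, they have become
$$P^1(\vec t)\vee\ldots\vee P^k(\vec t)\quad\text{and}\quad\neg P^1(\vec s)\vee\ldots\vee\neg P^k(\vec s).$$
After $k-1$ applications of Lemma 3.4 only $P^1$ is left, and we rename it to $P$. Doing this for each letter gives $\vdash K$. □

For the next induction, several successive choices must count as one. A **menu** is a formula in which an initial part of the syntax tree, consisting of $\sqcap$-connectives and $\sqcap$-quantifiers, has been marked. Its **size** is the number of marked operators. A menu of size $0$ is its own only **option**. The options of any other menu are the options of its components. The choice of new variables in options does not affect provability, by **Gen** and **Q1**.

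Given a context $K$ and a set $\Pi$ of general letters, let $K^\circ$ result from $K$ by putting $\bot$ for every surface choice subformula and for every surface general literal whose letter is outside $\Pi$. The holes are kept.

**Lemma 5.2** *Let $K$ be a context with $m\geq0$ holes, let $X_1,\ldots,X_m$ be menus, and let $\Pi$ be a set of general letters. Assume:*

**(a)** *each letter of $\Pi$ occurs in $K[X_1,\ldots,X_m]$ exactly twice, in one positive and one negative surface literal of $K$;*

**(b)** *$K^\circ[\top,\ldots,\top]$ is classically valid;*

**(c)** *every result of replacing one $X_i$ in $K[X_1,\ldots,X_m]$ by one of its options is provable.*

*Then $\vdash K[X_1,\ldots,X_m]$.*

**Idea.** New letters let us lift menus out of their context and place them side by side. There **W2** fuses two menus into one, and **W1** carries a menu past a blind quantifier. Each of these laws needs two letters per menu, one for the case in which the environment chooses and one for the case in which it does not. Rule **D** merges the two afterwards. In the end a single menu remains, with no quantifier above it.

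**Proof.** Let the *weight* of $K$ be $m$ plus the sum of the lengths of the prefixes of its holes. We use induction on the weight, with a secondary induction on the total size of the menus.

If some menu has size $0$, the conclusion is among the formulas in (c). Otherwise, replace some $X_i$ by one of its components $X'$, regarded as a menu. Conditions (a) and (b) are unaffected. Condition (c) also persists. At hole $i$, this is because the options of $X'$ are options of $X_i$. At the other holes, it follows by replacement, using $X_i\to X'$ (Lemma 3.1). By the secondary induction hypothesis, the formula with $X'$ in place of $X_i$ is provable.

Thus (c) remains true when only the main operator of each $X_i$ is marked. From now on we assume that all menus have size $1$.

*CASE 1: the weight is $0$.* There are no holes. By Lemma 5.1, $\vdash K^\circ$. Replacement, using $\bot\to Z$, gives $\vdash K$.

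*CASE 2: the weight is $1$.* There is one hole, with empty prefix, and one menu $X$. For each component $G$ of $X$, condition (c) and formula (1) give $\vdash K[\bot]\vee G$. Hence, by Lemma 3.1,
$$\vdash K[\bot]\vee X.$$

Let $K^\bullet$ be $K^\circ$ with each $P\in\Pi$ replaced by a new letter $P'$. By (b) and Lemma 5.1, $\vdash K^\bullet[\top]$. By **A2** and (1), $\vdash X\to K^\bullet[X]$. Consequently,
$$\vdash K[\bot]\vee K^\bullet[X].$$

These two disjuncts have the same $(\wedge,\vee,\forall,\exists)$-skeleton, namely that of $K$. Superpose them by Lemma 3.2. Then simplify each $Z\vee\bot$ and $\bot\vee Z$ to $Z$, and contract the doubled elementary literals and the doubled $\top$. What remains is $K[X]$, except that, for each $P\in\Pi$, the two $P$-literals have become $P(\vec t)\vee P'(\vec t)$ and $\neg P(\vec s)\vee\neg P'(\vec s)$. By (a), Lemma 3.4 applies to each such $P$. So $\vdash K[X]$.

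*CASE 3: the weight is at least $2$.* We select one or two holes, and define a list $\vec z$ and expressions $V$ and $U$.

- If some hole has a nonempty prefix, select it, say hole 1. Write its prefix as $\vec z,x$, and put
$$V(\vec C;\vec Y)=\exists x(C_1\wedge Y_1),\qquad U(\vec C)=\exists xC_1.$$
- Otherwise select holes 1 and 2, let $\vec z$ be empty, and put
$$V(\vec C;\vec Y)=(C_1\wedge Y_1)\vee(C_2\wedge Y_2),\qquad U(\vec C)=C_1\vee C_2.$$

Below, vectors range over the selected holes, and connectives act on vectors coordinatewise. The unselected holes are not displayed.

For each selected hole $j$, take atoms $C_j$ and $C'_j$ with new general letters, having the prefix of that hole as their arguments. The appropriate waiting law, **W1** or **W2**, reads
$$\vdash_{\vec z}\ U(\vec C')\wedge T\ \to\ V(\vec C\vee\vec C';\vec X).\tag{3}$$
Here $T$ is the second conjunct of the antecedent of that law. We mark it as a menu whose options are the formulas $V(\vec C;\vec Y)$, where $\vec Y$ results from $\vec X$ by replacing one coordinate by a component. By Lemma 3.1 and (1), $V(\vec C;\vec X)$ implies each of these options, and so
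$$\vdash_{\vec z}\ V(\vec C;\vec X)\to T.\tag{4}$$

Define a new context
$$N[\,\cdot\,]=K[\neg\vec C\vee\neg\vec C']\ \vee\ \exists\vec z\big(U(\vec C')\wedge[\,\cdot\,]\big).$$
Its holes are the unselected holes of $K$ and one new hole with prefix $\vec z$. Its weight is one less than that of $K$.

**Claim 1** *For any $\vec Y$ and any filling of the unselected holes, $\vdash K[\vec Y]$ implies $\vdash N[V(\vec C;\vec Y)]$.*

Apply (1) at each selected hole, to the implication $Y_j\to\neg C_j\vee\neg C'_j$. The negation of this implication is $Y_j\wedge(C_j\wedge C'_j)$. We obtain
$$\vdash K[\neg\vec C\vee\neg\vec C']\ \vee\ \exists\vec z\,V(\vec C\wedge\vec C';\vec Y).$$
Furthermore, the formula
$$V(\vec C\wedge\vec C';\vec Y)\to U(\vec C')\wedge V(\vec C;\vec Y)$$
is absolute. For one selected hole it is a theorem of affine logic, and for two it follows from **M1**. Replacement proves Claim 1.

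Now put the menu $T$ in the new hole of $N$, keep the old menus in the others, and add the letters of $\vec C'$ to $\Pi$. We check the three conditions.

(a) Each $C'_j$ occurs once negatively in the first disjunct of $N$, once positively in $U(\vec C')$, and nowhere else. The old letters of $\Pi$ do not occur in $T$.

(b) With $\top$ in all its holes, $N^\circ$ is classically equivalent to $K^\circ[\neg\vec C']\vee\exists\vec z\,U(\vec C')$. In a model where some $C'_j$ holds of some tuple, the second disjunct is true. In any other model, the first is true by (b) for $K$.

(c) For the options of $T$, use (c) for $K$ and Claim 1. For an option at an unselected hole, (c) for $K$ and Claim 1 give $\vdash N[V(\vec C;\vec X)]$ with that option filled in. Then replace $V(\vec C;\vec X)$ by $T$, using (4).

By the main induction hypothesis, $\vdash N[T]$. By (3) and replacement,
$$\vdash K[\neg\vec C\vee\neg\vec C']\ \vee\ \exists\vec z\,V(\vec C\vee\vec C';\vec X).$$
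The letters of $C_j$ and $C'_j$ now occur only in the two displayed disjunctions. So Lemma 3.4 applies to them, with $\neg X_j$ in the role of $F$. Doing this for each selected $j$ gives
$$\vdash K[\vec X]\ \vee\ \exists\vec z\,V(\neg\vec X;\vec X).$$
The second disjunct is refutable in affine logic, because each $\neg X_j\wedge X_j$ is. Hence $\vdash K[\vec X]$. □

**Lemma 5.3** *Every valid formula $F$ has an **HG**-proof with the separation property of Theorem 2.3.*

**Proof.** Call a set $\Pi$ of elementary letters *paired* in $E$ iff each of its members occurs in $E$ exactly twice, in one positive and one negative surface literal. Let $E^\Pi$ be $E$ with these letters replaced by distinct new general letters.

We show, by induction on **CL4**-proofs, that $\mathbf{CL4}\vdash E$ implies $\vdash E^\Pi$ for every paired $\Pi$. By Theorem 2.1, the case $E=F$, $\Pi=\emptyset$ gives $\vdash F$. Note that a set paired in the conclusion of a rule is also paired in its premises.

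*Rule **A**.* Make a hole at every surface $\sqcap$-subformula of $E^\Pi$, and regard that subformula as a menu of size $1$. Apply Lemma 5.2 with the letters that replaced those of $\Pi$. Condition (a) holds because $\Pi$ is paired, (b) is the stability of $E$, and (c) is the induction hypothesis.

*Rule **B**.* Use replacement with the contrapositive of **A6** or **Q1**. The term $t$ does not become bound. So it is outside the prefix of the occurrence, and the restriction on **Q1** is met.

*Rule **C**.* Let the premise $H$ have the new elementary letter $q$ in place of two occurrences of $P$. The induction hypothesis gives $\vdash H^{\Pi\cup\{q\}}$. Rename the letter that replaced $q$ to $P$.

It remains to check separation. If $F$ has no elementary letters, then at each stage all elementary letters belong to $\Pi$, so none enters the **HG**-proof. Our constructions introduce choice connectives only when there is a menu, and choice quantifiers only when a menu already has one. The affine laws used can be derived from the schemes for their own operators.

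Suppose finally that $F$ has no blind quantifiers. Then all prefixes are empty, and only Lemma 3.4 could introduce such a quantifier. By Remark 3.5, it suffices to arrange that $\vec t=\vec s$ in each application of that lemma.

- In Lemma 5.1 this holds whenever $k>0$, since atoms pass unchanged through a quantifier-free cut-free proof.
- In Lemma 5.2, first remove from $\Pi$ every letter whose two atoms differ. Each such atom occurs only once in the tautology $K^\circ[\top,\ldots,\top]$, so putting $\bot$ for its literal preserves (b).
- The letters added in Case 3 are $0$-ary. □

# 6 Soundness and completeness for Blass's semantics

In Blass's games a player can neither wait nor move wherever it likes. We first show that this need not keep a player from carrying out a plan.

Consider a finite or infinite play of a Blass formula. Its **leaves** are the literals, the occurrences of $\top$ and $\bot$, and the unresolved choice subformulas that it has reached. At a position, a leaf is **open** to a player $\wp$ iff $\wp$ is on move in that leaf and in every subgame containing it. A player can move only at a leaf open to it, and may make any move that the leaf itself allows.

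The **score** of a subgame is the winner of its subplay if that subplay is infinite, and the player not on move if it is finite. We identify players with truth values.

An infinite subplay contains an infinite subplay of a literal, and so contains infinitely many moves by each player. It follows that scores obey the truth tables of $\wedge$ and $\vee$. For finite subplays, this is the rule saying who is on move. If $X\wedge Y$ has an infinite subplay and $X$ a finite one, then $X$ has score $\top$, since otherwise $\bot$ would eventually be unable to move in $X\wedge Y$. The case of $\vee$ is dual.

**Lemma 6.1** *Let $v$ assign truth values to the leaves of a play, and extend $v$ upward by the truth tables. Suppose that the whole game has $v$-value $\wp$ but score $\neg\wp$. Then some leaf $\ell$ has $v$-value $\wp$ and score $\neg\wp$, and satisfies the following.*

1. *If the play is finite, $\ell$ is open to $\wp$ at its end.*
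2. *If the play is infinite and the subplay in $\ell$ is finite, $\ell$ is open to $\wp$ at infinitely many positions.*

**Proof.** Both evaluations obey the same monotone truth tables. So there is a path from the root to a leaf $\ell$ on which every node has $v$-value $\wp$ and score $\neg\wp$. Clause 1 is immediate.

For clause 2, take the highest node of this path whose subplay is finite. From some time on, $\wp$ is on move at that node and at all nodes of the path below it. Its parent has an infinite subplay, which contains infinitely many moves by $\wp$. Just before each of these moves, $\wp$ is on move in the parent and in all subgames above it. So, from some time on, $\ell$ is open to $\wp$ at each of these positions. □

The strategies below assign **duties** to certain leaves. When on move, the player takes, among the open leaves with a duty, one at which it has moved least recently, and performs that duty. Leaves at which it has never moved come first. Only finitely many leaves ever arise, so:

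$$\text{A duty that persists at a leaf which is open infinitely often is eventually performed.}\tag{5}$$

**Lemma 6.2** *Every Blass formula provable in **CL4** is Blass-valid.*

**Idea.** Player $\top$ follows the proof privately and lets the actual play catch up whenever the rules permit.

**Proof.** Fix a proof and a Blass interpretation. Player $\top$ keeps a line $H$ of the proof, together with values for its free variables. Initially $H$ is the last line. Between moves, $H$ is updated as follows.

- If $H$ comes by Rule **B**, pass to the premise and record the corresponding choice as a *decision*. A newly appearing free variable gets an arbitrary value.
- If $H$ comes by Rule **C**, pass to the premise. If the arguments of the two literals have the same values, declare the literals *coupled*.
- If $H$ comes by Rule **A**, keep it until $\bot$ makes a choice, and then pass to the corresponding premise. Its new variable, if any, gets the value chosen by $\bot$.

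After updating, $H$ is stable. It is the formula that the play would reach if all outstanding decisions were carried out, except that some letters have been made elementary. It changes only finitely often.

Player $\top$ has two kinds of duties. At a decided $\sqcup$-leaf, it must carry out the decision. At a coupled leaf, it must repeat any move that $\bot$ has made in the partner and that has not yet been repeated. It makes no other moves. Turns alternate in a literal. Hence the move sequences of two coupled literals are always equal, or else one extends the other by a single move of $\bot$. A literal not yet reached counts as having the empty sequence.

At any position, or at the end of an infinite play, interpret the elementary letters of $H$ as follows. For a coupled pair, give the atom the score that the longer of the two sequences has in the game of the positive literal. For an uncoupled pair the arguments differ, so we can make both literals false. Let $v$ give each leaf the value of the corresponding part of $\|H\|$. Since $H$ is stable, the whole game has $v$-value $\top$.

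Consider a leaf with $v$-value $\top$ and score $\bot$. It is not $\top$ or $\bot$, for which the two values agree. It is not a $\sqcap$-leaf, whose score is $\top$. It is not an undecided $\sqcup$-leaf or an uncoupled literal, whose $v$-value is $\bot$. So it is a decided $\sqcup$-leaf, or a coupled literal lagging one move behind its partner. In either case its subplay is finite and it carries a duty.

By clause 1 of Lemma 6.1, $\top$ has a duty at an open leaf whenever it is on move, so it is never stuck. If it lost an infinite play, clause 2 would give a leaf that is open infinitely often and has a duty that is never performed. This contradicts (5). □

**Lemma 6.3** *A Blass formula that is not provable in **CL4** is not Blass-valid.*

**Idea.** Player $\bot$ keeps the formula unprovable. It begins each literal with an identifying move, so that $\top$ must reveal which literals it intends to match. The winning sets are then chosen to defeat the strategies of $\top$ one at a time.

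**Proof.** Replacing a constant, throughout a **CL4**-proof, by a variable foreign to that proof gives another proof. Also, validity is invariant under bijective renaming of variables. So putting new constants for the free variables of an unprovable formula leaves it unprovable, and we may assume that our formula $F$ is closed.

Let the domain be $\mathbb N$, with each constant naming itself. In each game $P(\vec a)$, let the moves be natural numbers and let $\top$ begin. This determines the positions and strategies of $F$. The winning sets will be defined last. Number the occurrences of literals in $F$.

For each $r\in\mathbb N^{\mathbb N}$ we describe a strategy $\tau_r$ for $\bot$. It keeps a closed unprovable formula $H$, initially $F$, and updates it as follows.

- When $\top$ makes a choice, make the same choice in $H$. By Rule **B**, $H$ stays unprovable.
- Two literals with the same atom and opposite signs become *coupled* once the first move of $\top$ in each of them is the number of the other. Their letter is then replaced in $H$ by a new elementary one. By Rule **C**, $H$ stays unprovable. No literal is coupled twice.
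- If $H$ is stable, some premise required by Rule **A** is unprovable. Pass to it, with a new constant in place of its new variable if it has one, and record that choice as a *decision*. Repeat this until $H$ is not stable.

Each update removes a choice operator or two general literals, so $H$ changes only finitely often.

At a decided $\sqcap$-leaf, the duty of $\bot$ is to carry out the decision. At the literal with number $o$, it always has the duty of playing the next term of the sequence $o,r(0),r(1),\ldots$.

Take an assignment falsifying $\|H\|$, and let $v$ give each leaf the value of the corresponding part of $\|H\|$. A leaf with $v$-value $\bot$ and score $\top$ is a decided $\sqcap$-leaf or a literal, so it carries a duty. By clause 1 of Lemma 6.1, $\bot$ is never stuck. By clause 2 and (5), with $v$ obtained from the final $H$, we have:

$$\tau_r\text{ wins a play if each literal with an infinite subplay has its }v\text{-value as its score.}\tag{6}$$

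Enumerate the strategies of $\top$ as $\sigma_\alpha$, $\alpha<2^{\aleph_0}$. At stage $\alpha$ we assign winners to finitely many infinite plays of the games $P(\vec a)$.

Fewer than $2^{\aleph_0}$ plays have been treated at earlier stages. From each of them form two sequences, by taking the moves of either player and deleting the first term. Choose $r$ different from all these sequences, and let $\sigma_\alpha$ play against $\tau_r$. By the choice of $r$, no infinite subplay in a literal has been treated before.

Suppose two literals with the same atom have the same infinite move sequence. They cannot have the same sign, since the first moves of $\bot$ in them differ. So their signs are opposite. The first move of $\top$ in each is then the first move of $\bot$ in the other, which is the number of that other literal. Hence the two are coupled, and $v$ gives them opposite values.

We can therefore assign winners so that every literal with an infinite subplay has its $v$-value as its score. By (6), $\sigma_\alpha$ loses this play. After the last stage, assign winners to the remaining plays arbitrarily. Under the resulting interpretation, $\top$ has no winning strategy in $F$. □

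# 7 Appendix A: Proof of Fact 2.2

A valid formula has a solution by Theorem 2.1.

Suppose that $F$ is not valid. Lemma 5.1 of [12] gives an admissible interpretation $^*$ under which $F^*$ is not computable. It sends letters to predicates or to fixed $\sqcap,\sqcup$-combinations of predicates, and such games are unistructural.

Given any machine, choose a valuation $e$ on which it fails to win $F^*$. Let $^\star$ result from $^*$ by fixing, in the game of each letter, all variables outside its canonical tuple at their $e$-values. Then $^\star$ is plain. By admissibility, none of the fixed variables on which such a game depends occurs in $F$. So $F^\star$ and $F^*$ are the same game on $e$; formally, this follows from Lemmas 3.7 and 3.9 of [12]. The machine thus fails to win $F^\star$, and is not a solution of $F$. □
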